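\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}

\title{Oscillations and Moments of Twisted Cusp Form Sums\\ in the Full Range of Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a(n)$ be the normalized Fourier coefficients of a holomorphic cusp form of level one. We prove that, for every reduced fraction $h/k$ with $k\le cM^{1/2}$, a positive proportion of $[M,2M]$ is covered by intervals of length $\gg kM^{1/2}$ on which $\sum_{n\le x}a(n)e(nh/k)$ is $\gg k^{1/2}M^{1/4}$ and has its argument in a prescribed arc of length $\pi+\varepsilon$. Vesalainen obtained this for $k\ll M^{1/8-\varepsilon}$, with intervals of length $M^{1/2}\log^{-2}M$ and arcs of length $3\pi/2+\varepsilon$. Our range of $k$ and our length are optimal up to constants, and $\pi$ cannot be lowered.

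We also obtain a functional limit theorem for these sums, and asymptotics for their moments up to the fourth, whenever $k=o(M^{1/2})$.
\end{abstract}

\section{Introduction}

\subsection{Sums of Fourier coefficients with rational twists}

Throughout,
\[F(z)=\sum_{n\ge1}a(n)\,n^{(\kappa-1)/2}\,e(nz)\]
is a nonzero holomorphic cusp form of weight $\kappa$ for $\Gamma=\mathrm{SL}(2,\mathbb Z)$, not necessarily a Hecke eigenform. Sharpening an estimate of Wilton, Jutila \cite{J2} showed that
\begin{equation}\label{wilton}
A(x,\alpha):=\sum_{n\le x}a(n)\,e(n\alpha)\ll x^{1/2}
\end{equation}
uniformly in $\alpha$. At a reduced fraction $h/k$ with $k\ll M^{1/2-\varepsilon}$, the root mean square over $x\in[M,2M]$ has the smaller order $k^{1/2}M^{1/4}$ \cite[Theorem 1.2]{J1}. The two sizes meet at $k=M^{1/2}$, which is therefore the natural limit for results at the scale $k^{1/2}M^{1/4}$.

Finer information has required much smaller denominators. Vesalainen \cite[Theorem 5]{V} evaluated the fourth moment for $k\ll M^{1/6-\varepsilon}$. Later work concerns pointwise bounds \cite{JV}, upper bounds for moments of short sums \cite{EV}, and $\Omega$-results for a fixed fraction \cite{Liu}.

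\subsection{Intervals without oscillation}

Heath-Brown and Tsang \cite{HT} found many intervals of length $\gg M^{1/2}\log^{-5}M$ in $[M,2M]$ on which the error term in the divisor problem is large and of one sign. Their method has been adapted to many other error terms; see \cite{JCZ,BC} and the survey \cite{Zh}. Vesalainen \cite[Theorem 8]{V} adapted it to $A(x,h/k)$. For $k\ll M^{1/8-\varepsilon}$ he covered a positive proportion of $[M,2M]$ by intervals of length $\gg M^{1/2}\log^{-2}M$ on which $A(x,h/k)\gg k^{1/2}M^{1/4}$, with the argument confined to a given arc of length $3\pi/2+\varepsilon$. We know of no published improvement of this theorem.

\subsection{What is proved here}

Our main result, Theorem \ref{main}, replaces these three quantities by $k\le cM^{1/2}$, $kM^{1/2}$ and $\pi+\varepsilon$. Most of the work goes into the uniformity in $k$.

Put $t=\sqrt x/k$ and $T=\sqrt M/k$. We need the tail of the Voronoi series to be uniformly small on most unit intervals of $t$. The terms with $\sqrt n\asymp H\le T$ have mean square about $1/H$, and a peak of their sum has width about $1/H$. So the mean square is just compatible with a peak of height one in every unit interval. Theorem \ref{large} shows that only a proportion $H^{-c_0}$ of the intervals contain such a peak.

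For $H$ a little smaller than $T$, this holds for arbitrary bounded coefficients. We bound the additive energy of the peaks by an argument of Guth and Maynard \cite{GM}, and then estimate a bilinear Fourier sum through this energy, as in Dyatlov and Zahl \cite{DZ}.

Once $k$ reaches $M^{1/6}$, the terms with $H\ge T$ matter, and for these we use modularity. We average Voronoi's formula over many fractions, in the manner of Jutila's transformation method \cite{J1}. At $H\approx T$ the resulting inequality gives no saving by itself, so we apply it twice. A short average shows that the peaks correlate with a sparse trigonometric polynomial. With this polynomial inserted as a weight, a long average forces the twist to be very close to a fraction of small denominator, and that case can be treated directly.

\subsection{Notation}

We write $e(x)=e^{2\pi ix}$ and $h\overline h\equiv1\pmod k$. For a real number, $\|\cdot\|$ is the distance to $\mathbb Z$; for a matrix it is the operator norm. Implied constants may depend on $F$, on $\varepsilon$ and on the following fixed smooth functions. The function $w\ge0$ is supported in $[1/2,2]$ and satisfies $\sum_Hw(\xi/H)=1$ for $\xi\ge1$, where $H$ always runs over $1,2,4,\dots$. We put $w_1(x)=w(x)/x$. The function $\phi\ge0$ is supported in $[1/3,3]$ and equals $1$ on $[1/2,2]$. Terms are \emph{negligible} if repeated integration by parts bounds their total by any negative power of $H$.

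\section{The results}

For real $\beta$ let
\[E_H(t)=\sum_n a(n)\,n^{-3/4}\,w(\sqrt n/H)\,e(\beta n+2t\sqrt n).\]
Given $\beta$ and $T\ge1$, call $H$ \emph{resonant} if some reduced fraction $b/q$ with $q\ge1$ satisfies $qT\le H^{1/4}$ and $|q\beta-b|\le H^{-3/2}$.

\begin{theorem}\label{large}
There is an absolute constant $c_0>0$ for which the following holds, uniformly in $\beta\in\mathbb R$, $T\ge1$ and nonresonant $H$. If $W\subset[T,2T]$ is $1$-separated and $|E_H(t)|\ge H^{-c_0}$ on $W$, then
\[|W|\ll TH^{-c_0}.\]
Moreover, if $T\le H^{1+c_0}$, then $E_H(t)\ll\min(H,T)^{1/2}H^{-c_0}$ on $[T,2T]$.
\end{theorem}

The limit law is built from the random model of Heath-Brown \cite{HB}. Write $n=mr^2$ with $m$ squarefree, let the $\vartheta_m$ be independent and uniform on $\mathbb R/\mathbb Z$, and put
\[\mathcal Z_\beta(u)=\frac1{\pi\sqrt2}\sum_H\sum_n\frac{a(n)e(\beta n)}{n^{3/4}}\,w\Big(\frac{\sqrt n}H\Big)\cos\Big(2\pi r\vartheta_m+4\pi u\sqrt n-\frac\pi4\Big).\]
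We shall see that $\mathcal Z_\beta$ is almost surely continuous. In the next four theorems $h$ and $k\ge1$ are coprime.

\begin{theorem}\label{limit}
Fix $\ell>0$. Suppose that $M^{1/2}/k\to\infty$ and $-\overline h/k\to\beta$ in $\mathbb R/\mathbb Z$. If $x$ is uniformly distributed on $[M,2M]$, then the random function
\[u\longmapsto k^{-1/2}x^{-1/4}A\big((\sqrt x+ku)^2,h/k\big)\]
converges in law to $\mathcal Z_\beta$ in the Skorokhod space $D[0,\ell]$.
\end{theorem}

\begin{theorem}\label{moments}
Fix $0<p\le4$. As $M^{1/2}/k\to\infty$, uniformly in $h$,
\[\int_M^{2M}|A(x,h/k)|^p\,dx=\big(\mathbb E|\mathcal Z_{-\overline h/k}(0)|^p+o(1)\big)\,k^{p/2}\int_M^{2M}x^{p/4}\,dx.\]
\end{theorem}

For $p=4$ this extends the range $k\ll M^{1/6-\varepsilon}$ of \cite{V} to $k=o(M^{1/2})$, though without the explicit error term obtained there. We come to the main theorem.

\begin{theorem}\label{main}
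For all $\varepsilon,V>0$ there is $c=c(F,\varepsilon,V)>0$ with the following property. Let $k\le cM^{1/2}$, and let $\mathcal J$ be an arc of length $\pi+\varepsilon$. Then $[M,2M]$ contains at least $cM^{1/2}/k$ disjoint intervals of length $ckM^{1/2}$ on which
\[|A(x,h/k)|\ge Vk^{1/2}M^{1/4}\quad\text{and}\quad\arg A(x,h/k)\in\mathcal J.\]
If the $a(n)$ are real and $\|2\overline h/k\|\ge\varepsilon$, the same holds for every arc of length $\varepsilon$.
\end{theorem}

The constant $c$ comes from a compactness argument, and we do not compute it. By \eqref{wilton}, the conclusion forces $k\ll M^{1/2}$. For real coefficients and $k=1$ the sum is real, so $\pi$ cannot be lowered. More generally, for real coefficients the limit in Theorem \ref{limit} is real whenever $\|2\overline h/k\|\to0$, so the condition on $\overline h/k$ in the last assertion is needed. The length of the intervals is optimal for every fraction:

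\begin{theorem}\label{sharp}
For all $\varepsilon,V>0$ there is $\ell=\ell(F,\varepsilon,V)$ such that, for $k\le M^{1/2}/\ell$, the set of $x\in[M,2M]$ with $|A(y,h/k)|\ge Vk^{1/2}M^{1/4}$ for all $y\in[x,x+\ell kM^{1/2}]$ has measure at most $\varepsilon M$.
\end{theorem}

\section{Lemmas and known theorems}

\subsection{Cusp forms}

We use Deligne's bound $a(n)\ll n^\varepsilon$ \cite{D} and Rankin's theorem \cite{R} that $\sum_{n\le x}|a(n)|^2\asymp x$ for large $x$. The latter holds for every nonzero cusp form on a congruence subgroup. Put
\[Z_H(t)=\frac1{\pi\sqrt2}\sum_n\frac{a(n)e(\beta n)}{n^{3/4}}\,w\Big(\frac{\sqrt n}H\Big)\cos\Big(4\pi t\sqrt n-\frac\pi4\Big).\]

\begin{lemma}\label{series}
For $t\ge1$ and $\beta=-\overline h/k$,
\[\mathcal A(t):=k^{-1}t^{-1/2}A(k^2t^2,h/k)=\sum_HZ_H(t)+O(t^{-1/3}).\]
\end{lemma}

\begin{proof}
Let $\widetilde A(x)=\sum_{n\le x}a(n)n^{(\kappa-1)/2}e(nh/k)$, with a term $n=x$ halved. The Voronoi identity \cite[Chapter 1]{J1} is
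\[\widetilde A(x)=i^\kappa x^{\kappa/2}\sum_na(n)e(\beta n)n^{-1/2}J_\kappa(4\pi\sqrt{nx}/k),\]
with bounded convergence on compact subsets of $(0,\infty)$. Take $x=k^2t^2$ in
\[A(x,h/k)=x^{(1-\kappa)/2}\widetilde A(x)+\frac{\kappa-1}2\int_0^x\widetilde A(y)y^{-(\kappa+1)/2}\,dy+O(x^\varepsilon).\]
Since $i^\kappa J_\kappa(y)=(2/\pi y)^{1/2}\cos(y-\pi/4)+O(y^{-3/2})$, the first term is $kt^{1/2}\sum_HZ_H(t)+O(k)$. The integral up to $k^2$ is $O(k)$, because \eqref{wilton} gives $\widetilde A(y)\ll y^{\kappa/2}$. The rest of it is
\[\ll k\sum_n\frac{|a(n)|}{n^{1/2}}\Big|\int_1^tJ_\kappa(4\pi u\sqrt n)\,du\Big|\ll k\sum_n\frac{|a(n)|}{n^{5/4}}\ll k.\qedhere\]
\end{proof}

Voronoi's summation formula \cite[Theorem 1.7]{J1} states that, for $(b,q)=1$ and $g\in C_c^\infty(0,\infty)$,
\[\sum_na(n)e\Big(\frac{bn}q\Big)g(n)=\frac{2\pi i^\kappa}q\sum_la(l)e\Big(\frac{-\overline bl}q\Big)\int g(x)J_{\kappa-1}\Big(\frac{4\pi\sqrt{lx}}q\Big)dx.\]
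Put $x=\xi^2$ and split $J_{\kappa-1}$ into Hankel functions. For smooth $f$ supported in $[H/2,2H]$ and $1\le q\le H$ we get
\begin{multline}\label{vor}
\sum_n\frac{a(n)}{n^{1/4}}\,e\Big(\frac{bn}q\Big)f(\sqrt n)\\
=\sqrt{\frac2q}\sum_\eta\frac{a(\eta^2)}{|\eta|^{1/2}}\,e\Big(\frac{-\overline b\eta^2}q\Big)\int f(\xi)\,\Omega\Big(\frac{\xi\eta}q\Big)e\Big(\frac{-2\xi\eta}q\Big)d\xi.
\end{multline}
Here $\eta$ runs over $\pm\sqrt1,\pm\sqrt2,\dots$, and for $|y|\ge1/2$ we have $\Omega(y)=e(-\frac18\operatorname{sgn}y)+O(1/|y|)$ and $\Omega^{(j)}(y)\ll_j|y|^{-j-1}$ for $j\ge1$.

\subsection{Exponential sums, integrals and lattice points}

We freely use van der Corput's second derivative tests. If $|f''|\asymp\rho$, they bound $\int e(f)$ by $O(\rho^{-1/2})$, and a sum of $N$ consecutive terms $e(f(n))$ by $O(N\rho^{1/2}+\rho^{-1/2})$. All our stationary phase integrals have quadratic phases. For $f\in C_c^\infty(\mathbb R)$ and real $x_0$ and $\Lambda\ne0$, Parseval's formula gives
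\begin{equation}\label{stat}
\int f(x)e(\Lambda(x-x_0)^2)\,dx=\frac{e(\frac18\operatorname{sgn}\Lambda)}{|2\Lambda|^{1/2}}f(x_0)+O\Big(\frac{\|f''\|_2+\|f'''\|_2}{|\Lambda|^{3/2}}\Big).
\end{equation}
The mean value theorem will be used in the form
\begin{equation}\label{mvt}
\int_{y_0}^{y_0+X}\Big|\sum_jc_je(\lambda_jy)\Big|^2dy\ll X\sum_{|\lambda_i-\lambda_j|\le1/X}|c_ic_j|.
\end{equation}
Bombieri's inequality \cite[Lemma 1.5]{Mo} says that in a Hilbert space
\[\sum_r|\langle\xi,\varphi_r\rangle|^2\le\|\xi\|^2\max_r\sum_s|\langle\varphi_r,\varphi_s\rangle|.\]
The double large sieve \cite{BI} says that, for $|x_i|\le X$ and $|y_j|\le Y$,
\begin{equation}\label{dls}
\Big|\sum_{i,j}c_id_je(x_iy_j)\Big|^2\ll(1+XY)\sum_{|x_i-x_{i'}|\le1/Y}|c_ic_{i'}|\sum_{|y_j-y_{j'}|\le1/X}|d_jd_{j'}|.
\end{equation}

We need two counting theorems. By Robert and Sargos \cite[Theorem 2]{RS}, the inequality $|\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_3}-\sqrt{n_4}|\le\rho\sqrt N$ has $\ll N^\varepsilon(\rho N^4+N^2)$ solutions with $N<n_i\le2N$. By Bombieri and Pila \cite{BP}, an absolutely irreducible conic has $O(X^{1/2+\varepsilon})$ integer points in a square of side $X\ge1$, uniformly in its coefficients.

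\subsection{Twists close to a fraction}

For a reduced fraction $b/q$ write
\[\theta=q\beta-b,\qquad\lambda=\max(|\theta|H,qT),\qquad\Delta=|\theta|H+q/H.\]
By \eqref{vor}, with coefficients $c_\eta$ of modulus $|a(\eta^2)|$ that do not depend on $t$,
\begin{equation}\label{dual}
E_H(t)=\frac{\sqrt{2/q}}H\sum_\eta\frac{c_\eta}{|\eta|^{1/2}}\int w_1\Big(\frac\xi H\Big)\Omega\Big(\frac{\xi\eta}q\Big)e\Big(\frac{\theta\xi^2+2\xi(qt-\eta)}q\Big)d\xi.
\end{equation}

\begin{lemma}\label{trivial}
If $1\le T\le H^2$, $1\le q\le H$, $|\theta|\le1$ and $t\in[T,2T]$, then
\[E_H(t)\ll H^\varepsilon\big((H\lambda\Delta)^{-1/2}+(\lambda\Delta/H)^{1/2}\big).\]
\end{lemma}

\begin{proof}
The integral in \eqref{dual} is $\ll\min(H,|q/\theta|^{1/2})\ll(qH/\Delta)^{1/2}$, and it is negligible unless $|\eta-qt|\le\Delta H^\varepsilon$. In this range either $\eta\asymp\lambda$ throughout, or $\Delta/2\le\lambda\ll\Delta H^\varepsilon$. In both cases $\sum|\eta|^{-1/2}\ll H^{2\varepsilon}\lambda^{-1/2}(1+\lambda\Delta)$.
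\end{proof}

\begin{lemma}\label{resonant}
For large $T$ and $t\in[T,2T]$, we have $\sum_{H\ \mathrm{resonant}}|Z_H(t)|\ll T^{-1/3}$.
\end{lemma}

\begin{proof}
Let $H$ be resonant through $b/q$. Then $H\ge T^4$, and $b/q$ is a convergent of $\beta$ by Legendre's criterion. Let $l$ be an integer nearest to $q^2t^2$, and put $u=t-\sqrt l/q$. Apply \eqref{vor} to $Z_H(t)$. For $\eta^2\ne l$ we have $|\eta\pm qt|\gg H^{-1/4}$, while $\Delta\ll H^{-1/2}$, so these terms are negligible. The terms $\eta=\pm\sqrt l$ combine to give
\[Z_H(t)\ll\frac{|a(l)|}{q^{1/2}l^{1/4}}\Big|\int w\Big(\frac\xi H\Big)e\Big(\frac{\theta\xi^2}q\Big)\sin(4\pi u\xi)\frac{d\xi}\xi\Big|+\frac1H.\]
The integral is $\ll\min(H|u|,1/(H|u|))$ if $|\theta|H^2\le q$, and $\ll(|\theta|H^2/q)^{-1/2}$ otherwise. These bounds sum to $O(1)$ over dyadic $H$. Hence each $b/q$ contributes $O(q^{-1/2}T^{-1/3})$, apart from the terms $1/H$, whose total is $O(T^{-4})$. Since the denominators of convergents grow geometrically, the lemma follows.
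\end{proof}

\section{Proof of Theorem \ref{large}}

Let $\delta>0$ be a sufficiently small absolute constant, and take $c_0=\delta/28$. We may suppose that $H$ is large and $0\le\beta<1$. Put
\[P=(HT)^{1/2},\qquad\lambda_0=\min_{(b,q)\in\mathbb Z^2\setminus\{0\}}\max(|q\beta-b|H,|q|T).\]

\subsection{The case $T>H^{1+\delta}$}

Let $K=H^\delta$. It suffices to show that an interval of length $KH$ contains $O(KH^{1-c_0})$ points of $W$. After translating and rescaling, we have a $1$-separated set $W\subset[0,KH]$ of $R$ points on which
\[|D(t)|\ge V:=H^{3/2-2c_0},\qquad D(t)=\sum_{H/2\le\sqrt n\le2H}d_ne(2t\sqrt n),\quad|d_n|\le1.\]
Let $\mathcal E$ be the number of solutions of $|t_1+t_2-t_3-t_4|\le1/H$ in $W$, and put $\widehat W(y)=\sum_{t\in W}e(2ty)$. Partition $\mathbb R$ into intervals $I$ of length $1/(3KH)$, and let $W_I=\sup_I|\widehat W|$. Now $W_I$ is at most the mean of $|\widehat W|+|\widehat W'|/(KH)$ over $I$. So \eqref{mvt} gives, for $X\ge1$,
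\begin{equation}\label{Wmom}
\sum_{I\subset[-X,X]}W_I^2\ll KHXR,\qquad\sum_{I\subset[-3H,3H]}W_I^4\ll KH^2\mathcal E.
\end{equation}

\paragraph{The energy.}
For a quadruple counted by $\mathcal E$ we have
\[V^2\le|D(t_4)|^2\ll H\int_{-1/H}^{1/H}\big(|D|^2+|D'/H|^2\big)(t_1+t_2-t_3+u)\,du,\]
and $t_4$ is determined by $t_1,t_2,t_3$. Summing over all triples and expanding the squares,
\[\mathcal EV^2\ll\sum_{n,n'}|\widehat W(\sqrt n-\sqrt{n'})|^3.\]
Each $I$ contains $\sqrt n-\sqrt{n'}$ for $O(H^2)$ pairs. If $I$ contains a point $y$ with $1\le|y|\le2H$, these pairs satisfy $\|2y\sqrt{n'}+y^2\|\ll1/K$. By Fej\'er's kernel and the second derivative test, their number is then
\[\ll\frac{H^2}K+\max_{1\le j\le K}\Big|\sum_{n'}e(2jy\sqrt{n'})\Big|\ll\frac{H^2}K+K^{1/2}H+H^{3/2}\ll\frac{H^2}K.\]
Thus \eqref{Wmom} and Cauchy's inequality give $\mathcal EV^2\ll KH^3R^2+H^4(R\mathcal E)^{1/2}$. As $R\ll KH$, we conclude that
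\begin{equation}\label{energy}
\mathcal E\ll RH^8V^{-4}.
\end{equation}

\paragraph{The bilinear sums.}
For suitable unimodular $\epsilon_t$, Cauchy's inequality gives
\[R^2V^2\ll H^2\sum_{t,s\in W}\epsilon_t\overline{\epsilon_s}\,G(t-s),\qquad G(u)=\sum_n\phi(\sqrt n/H)e(2u\sqrt n).\]
By Poisson summation and \eqref{stat}, for $1\le u\le KH$,
\[G(u)=H\sum_{1\le m\le3K}m^{-1/2}\phi_1\Big(\frac u{mH}\Big)e\Big(\frac{u^2}m\Big)+O(1),\]
where $\phi_1(x)=\sqrt2\,e(-1/8)x\phi(x)$. Separating $t$ and $s$ by Fourier inversion of $\phi_1$, we find
\[R^2V^2\ll RH^4+H^3\sum_{m\le3K}m^{-1/2}B_m,\]
where $B_m$ is the maximum of $|\sum_{t,s}\alpha_t\alpha'_se(2ts/m)|$ over $|\alpha_t|,|\alpha'_s|\le1$. If $r_I$ counts the pairs with $(s-s')/m\in I$, then $\sum r_I^2\le\mathcal E$. Hence by \eqref{Wmom}
\[B_m^2\le R\sum_Ir_IW_I\ll R\,\mathcal E^{1/2}(K^2H^2R/m)^{1/2}.\]
Inserting \eqref{energy}, we obtain the required bound
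\[R\ll H^4V^{-2}+K^{3/4}H^{11/2}V^{-3}\ll K^{3/4}H^{1+6c_0}=KH^{1-c_0}.\]

\subsection{The case $T\le H^{1+\delta}$ and $\lambda_0\le P^{1-\delta}$}

We show that every $1$-separated $W\subset[T,2T]$ satisfies
\begin{equation}\label{cusp}
\sum_{t\in W}|E_H(t)|^2\ll TH^{-\delta/3}.
\end{equation}
Since $\lambda_0<H$, the minimum is attained at a reduced fraction $b/q$ with $q\ge1$. For this fraction $\lambda=\lambda_0\ge qT$, so
\[P/H=T/P\le P^{-\delta},\qquad q\lambda\le\lambda^2/T\le H.\]
In particular $T\le H$, and \eqref{cusp} implies both assertions of the theorem.

As $H$ is not resonant, $H\lambda\Delta\ge qT(|\theta|H^2+q)\ge H^{1/4}$. So Lemma \ref{trivial} gives \eqref{cusp} if $\lambda\Delta\le H^{1-\delta/2}$. Otherwise $\Delta\asymp|\theta|H$ and $|\theta|H^2/q\gg H^{1-\delta/2}$, and \eqref{stat} turns \eqref{dual} into
\[E_H(t)\ll(H\Delta)^{-1/2}\Big|\sum_\eta\frac{c'_\eta}{|\eta|^{1/2}}\,w_1\Big(\frac{\eta-qt}{\theta H}\Big)e\Big(\frac{2t\eta}\theta\Big)\Big|+H^{-1/3},\]
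with $|c'_\eta|=|a(\eta^2)|$ and $c'_\eta$ independent of $t$. Indeed, the error in \eqref{stat} contributes $\ll H^{\varepsilon+\delta/2-1}(\lambda\Delta/H)^{1/2}$, and replacing $\Omega$ by its main term costs $\ll(q\lambda/H)(H\lambda\Delta)^{-1/2}$.

Split $[T,2T]$ into intervals of length at most $J=T\Delta/\lambda$, noting that $1\le J\le2T$ and $qJ\le\Delta$. On one such interval, $\eta\ll\lambda$ is confined to a range of length $O(\Delta)$, and either $\eta\asymp\lambda$ or $\Delta\asymp\lambda$. So there are $O(N)$ terms with $|\eta|\asymp\mu$, where $N=\mu^2\Delta/\lambda$. The second derivative of $2(t-s)\sqrt l/\theta$ in $l$ has order $|t-s|H/(\Delta\mu^3)$. By Bombieri's inequality and the second derivative test, this interval and this dyadic range of $\eta$ contribute to \eqref{cusp}
\[\ll\frac{H^\varepsilon N}{H\Delta\mu}\Big(N+JN\Big(\frac{JH}{\Delta\mu^3}\Big)^{1/2}+\Big(\frac{J\Delta\mu^3}H\Big)^{1/2}\Big).\]
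This increases with $\mu$, and for $\mu\asymp\lambda$ it is
\[\ll H^\varepsilon J\Big(\frac{\lambda^2}{P^2}+\frac{\Delta P}{\lambda H}+\frac{\lambda^2}{PH}\Big)\ll H^\varepsilon JP^{-\delta}.\]
Since $P\ge H^{1/2}$, summation over the intervals and the ranges proves \eqref{cusp}.

\subsection{The case $T\le H^{1+\delta}$ and $\lambda_0>P^{1-\delta}$}

In this subsection $X\lesssim Y$ means $X\ll P^{O(\delta)}Y$, with an absolute constant in the exponent. Thus $T\lesssim P\lesssim H$. Put $S(\tau)=H^{1/2}E_H(T\tau)$ for $1\le\tau\le2$, and
\[g_0=\frac1P\begin{pmatrix}H&0\\ \beta H&T\end{pmatrix}\in\mathrm{SL}(2,\mathbb R).\]
The lattice $\mathbb Z^2g_0$ has no nonzero vector shorter than $P^{-\delta}$. So $\Gamma g_0=\Gamma g_1$ for some $g_1$ with $\|g_1\|\ll P^\delta$. In particular, the group $\Gamma'=g_0^{-1}\Gamma g_0=g_1^{-1}\Gamma g_1$ has $\lesssim X^2$ elements of norm at most $X$. We write its elements as $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\Q&\gamma_4\end{smallmatrix}\right)$.

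\begin{lemma}\label{gram}
Let $P^{6\delta}\le L\le P^{1/100}$. Let $\tau$ and $\sigma$ run over a $1/T$-separated set of $R$ points in $[1,2]$, and let $c_\tau\lesssim1$. Then, uniformly in $L$,
\[\Big|\sum_\tau c_\tau S(\tau)\Big|^2\lesssim\frac{RP^2}L+\frac PL\sum_\gamma\frac{|\mathcal B_\gamma|}{|Q|^{1/2}}.\]
Here $\gamma$ runs over elements of $\Gamma'$ with $1\le|Q|\lesssim L$ and $\|\gamma\|\ll|Q|$, and
\[\mathcal B_\gamma=\sum_{\tau,\sigma}c_\tau\overline{c_\sigma}\,\Phi_\gamma(\tau,\sigma)\,e\big(P^2(2\tau\sigma-\gamma_4\tau^2-\gamma_1\sigma^2)/Q\big),\]
where $\Phi_\gamma\lesssim1$ and $\nabla\Phi_\gamma\lesssim L$ on $[1,2]^2$.
\end{lemma}

\begin{proof}
\emph{A partition of unity.} Put $U=P^{2\delta}$. Let $\mathcal V$ be the set of primitive vectors $v=(A,B)$ of $\mathbb Z^2g_0$ with $-A$ and $B$ in $[L/U,LU]$; then $|\mathcal V|\lesssim L^2$. For $x\in[1/2,2]$ and $\tau\in[1,2]$ let
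\[\varrho(x,\tau)=\sum_{v\in\mathcal V}\phi\big((Ax+B\tau)/U\big).\]
We claim that this sum has $\lesssim L$ nonzero terms and that $\varrho\gtrsim L$.

Write $v=(m,n)g_1$, so that $Ax+B\tau=mx_1+nx_2$ with, say, $|x_2|\le|x_1|$ and $P^{-\delta}\ll|x_1|\ll P^\delta$. Each $n\lesssim L$ admits $\lesssim1$ values of $m$, which proves the first claim. For each prime $p\in[L,2L]$ and each sign, two consecutive integers $m$ satisfy $mx_1\pm px_2\in[U,2U]$, and one of them is prime to $p$. The two signs thus give two primitive vectors with $AB<0$ and $LP^{-\delta}\ll|A|\asymp|B|\ll LP^\delta$. Their sum is $O(P^{4\delta})$, so one of them has $B>0$ and lies in $\mathcal V$. This proves the second claim.

Hence $w_1(x)=\sum_vw_v(x,\tau)$, where
\[w_v(x,\tau)=w_1(x)\,\phi\big((Ax+B\tau)/U\big)/\varrho(x,\tau)\lesssim1/L,\]
and each differentiation of $w_v$ costs a factor $\lesssim L$. Set $w_v=0$ for $v\notin\mathcal V$.

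\emph{The transformation.} If $v=(-b,q)g_0$, then $A=(q\beta-b)H/P$ and $B=qT/P$, so $1\le q\le H$. Apply \eqref{vor} with the fraction $b/q$ to the part of $S(\tau)$ with weight $w_v(\sqrt n/H,\tau)$. With $\xi=Hx$ and $\eta=Pu$, the phase in the integral is $P^2(Ax^2+2x(B\tau-u))/B$. The integral is negligible unless $U/4\le u\le4U$. In that range we use \eqref{stat}, with total error $\lesssim L^4/P$. This gives
\[S(\tau)=-iP^{-1/2}\sum_l\frac{a(l)}{l^{1/4}}\sum_{v\in\mathcal V}f_g(\sqrt l/P,\tau)+O(1).\]
Here $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma g_0$ is any matrix with first row $v$, so that $D/B\equiv-\overline b/q\pmod1$, and
\begin{gather*}
f_g(u,\tau)=|A|^{-1/2}\,w_v\Big(\frac{u-B\tau}A,\tau\Big)\,e\big(P^2\psi_g(u,\tau)\big),\\
\psi_g(u,\tau)=\frac{Du^2}B-\frac{(u-B\tau)^2}{AB}=\frac{Cu^2+2u\tau-B\tau^2}A.
\end{gather*}
Only $l\ll U^2P^2$ occur. Remove $a(l)$ by Cauchy's inequality, and apply Poisson summation in $l$. Multiplying $f_g$ by $e(jP^2u^2)$ replaces $g$ by $\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)g$, so the Poisson frequency $j$ runs through all completions of $v$. Therefore
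\begin{equation}\label{CS}
\Big|\sum_\tau c_\tau S(\tau)\Big|^2\lesssim R^2+P^2\Big|\sum_{\tau,\sigma}c_\tau\overline{c_\sigma}\sum_{\gamma\in\Gamma'}G_\gamma(\tau,\sigma)\Big|,
\end{equation}
where, with a fixed completion $g'$ of each $v'$ and with $g=g'\gamma$,
\[G_\gamma(\tau,\sigma)=\sum_{v'\in\mathcal V,\ v'\gamma\in\mathcal V}\int f_g(u,\tau)\overline{f_{g'}(u,\sigma)}\,du.\]

\emph{The matrices that contribute.} In each integral the amplitude is $\lesssim L^{-3}$ and is supported on $u\asymp U$, and a differentiation costs $\lesssim1$. Since $Q=A'C-AC'$, the phase $P^2\psi$ satisfies
\[\frac{\psi'(u)}2=\frac{Cu+\tau}A-\frac{C'u+\sigma}{A'}=\frac{Qu+A'\tau-A\sigma}{AA'}.\]
So the integral is negligible unless some $u$ in the support has
\begin{equation}\label{near}
|Qu+A'\tau-A\sigma|\lesssim L^2/P^2.
\end{equation}
This forces $|Q|\lesssim L$. For this $u$, the numbers $x=(u-B\tau)/A$ and $x'=(u-B'\sigma)/A'$ lie in $[1/2,2]$, and
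\begin{equation}\label{meet}
g\binom x\tau-g'\binom{x'}\sigma=\binom0{\psi'(u)/2}.
\end{equation}
Hence $\gamma\binom x\tau=\binom{x'}\sigma+O(1)$ and $\gamma^{-1}\binom{x'}\sigma=\binom x\tau+O(1)$. The second coordinates give $\gamma_4,\gamma_1\ll1+|Q|$, and then the first give $\gamma_2\ll1+|Q|$. So we may assume that $\|\gamma\|\ll1+|Q|$.

\emph{The terms with $|Q|<1$.} There are $\lesssim1$ such $\gamma$. Each integral is $\lesssim L^{-3}\min(1,LP^{-1}|Q|^{-1/2})$. For given $v'$ and $\tau$, \eqref{near} admits $\lesssim1+T|Q|/L$ points $\sigma$. Thus
\[\sum_\sigma|G_\gamma(\tau,\sigma)|\lesssim L^{-1}(1+T/P)\lesssim L^{-1},\]
and these terms contribute $\lesssim RP^2/L$ to \eqref{CS}.

\emph{The terms with $|Q|\ge1$.} We use \eqref{stat}, with error $\lesssim P^{-3}$ for each integral. At the stationary point, \eqref{meet} gives $x=(\sigma-\gamma_4\tau)/Q$ and $x'=(\gamma_1\sigma-\tau)/Q$. From $A'=A\gamma_4-BQ$ and $A=A'\gamma_1+B'Q$ we find that the critical value of $\psi$ is $(2\tau\sigma-\gamma_4\tau^2-\gamma_1\sigma^2)/Q$. Consequently
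\[\sum_{\tau,\sigma}c_\tau\overline{c_\sigma}G_\gamma(\tau,\sigma)-\frac{e(\frac18\operatorname{sgn}Q)}{PL|2Q|^{1/2}}\,\mathcal B_\gamma\lesssim\frac{R^2L^2}{P^3},\]
where $\Phi_\gamma(\tau,\sigma)=L\sum_{v'}w_{v'\gamma}(x,\tau)w_{v'}(x',\sigma)$. At each point $\lesssim L$ vectors $v'$ matter, and $x,x'$ have bounded gradients in $(\tau,\sigma)$. This gives the bounds for $\Phi_\gamma$. The errors contribute $\lesssim R^2$ to \eqref{CS}, and $R^2\ll RT\le RP^2/L$.
\end{proof}

Taking $R=1$ and $L=P^{1/100}$ gives $|S(\tau)|^2\lesssim P^2/L+PL^{1/2}$. So $E_H(t)\lesssim T^{1/2}P^{-1/200}$, which proves the pointwise assertion, as $T\lesssim H$.

For the other assertion, suppose that $|E_H(T\tau)|\ge H^{-\delta}$ at $R\ge TH^{-\delta}$ points $\tau$ as in Lemma \ref{gram}. We derive a contradiction. Write $y=P\tau$ and $z=P\sigma$.

\paragraph{The short average.}
Choose $c_\tau$ with $c_\tau S(\tau)=|S(\tau)|$. The left side in Lemma \ref{gram} is then $\gtrsim R^2H\gtrsim RP^2$. Take $L=P^{C_0\delta}$, with an absolute $C_0$ so large that the term $RP^2/L$ is absorbed. Then some $\gamma$, whose lower left entry $Q_0$ satisfies $1\le|Q_0|\lesssim1$, has $|\mathcal B_\gamma|\gtrsim RP$. Trivially $\mathcal B_\gamma\lesssim R^2$, so $R\gtrsim P$. It follows that $R$, $T$ and $H$ are all $P^{1+O(\delta)}$. The points $y$ are $\gtrsim1$ apart.

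Split the range of $z$ into blocks of length $Y=P^{3/4}$, and on each block freeze the second variable of $\Phi_\gamma$. This changes $\mathcal B_\gamma$ by $\lesssim PY$. So for some block, starting at $z_0$ say, and some unimodular $\epsilon_\zeta$, the polynomial
\[\omega(y)=\frac1Y\sum_{\zeta\in\Xi}\epsilon_\zeta e(2y\zeta),\qquad\Xi=\{(z-z_0)/Q_0: z\text{ in the block}\},\]
satisfies $\sum_y|\omega(y)|\gtrsim P$. The set $\Xi$ lies in $[-Y,Y]$ and its points are $\gtrsim1$ apart, so $\omega\lesssim1$. Let $\mathbf M_Q$ be the matrix $(e(2Q\zeta\zeta'))_{\zeta,\zeta'\in\Xi}$, and put
\[\nu(Q)=Y^{-4}\operatorname{tr}\big((\mathbf M_Q\mathbf M_Q^*)^2\big)=Y^{-4}\sum_{\zeta_1,\dots,\zeta_4\in\Xi}e\big(2Q(\zeta_1-\zeta_2)(\zeta_3-\zeta_4)\big).\]
Then $\nu(Q)\ge0$ and $\|\mathbf M_Q\|\le Y\nu(Q)^{1/4}$.

\paragraph{The long average.}
Apply Lemma \ref{gram} again, now with $L=P^{1/100}$. Let $c_\tau$ be $\omega(y)$ times a unimodular number, chosen so that $c_\tau S(\tau)=|\omega(y)S(\tau)|$. The left side is $\gtrsim P^3$. We claim that
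\begin{equation}\label{bil}
\mathcal B_\gamma\lesssim P^2|Q|^{-1/2}\nu(Q)^{1/4}+LP^{15/8}.
\end{equation}

Split the ranges of $y$ and $z$ into blocks of length $Y_1=P^{7/8}$. Freezing $\Phi_\gamma$ on each pair of blocks produces the second term. Translating a pair of blocks to $[0,Y_1]$ only changes the unimodular coefficients. Expand both factors $\omega$, and use
\[\frac{yz}Q+y\zeta-z\zeta'=Q\zeta\zeta'+\frac{(y-Q\zeta')(z+Q\zeta)}Q,\]
which is the commutation relation between translations and modulations. Up to a factor $\lesssim1$, the pair of blocks contributes
\begin{equation}\label{pair}
Y^{-2}\sum_{\zeta,\zeta'}\epsilon'_\zeta\epsilon''_{\zeta'}\,e(2Q\zeta\zeta')\sum_{y,z}\alpha_y\alpha'_z\,e\big(2(y-Q\zeta')(z+Q\zeta)/Q\big),
\end{equation}
where all coefficients are unimodular. Note that $|Q|Y\le Y_1$. Put $\rho=|Q|/(100Y_1)$. For $|s|,|s'|\le2Y_1$ we have
\[e(2ss'/Q)=\frac{\chi(s')}\rho\int_s^{s+\rho}e(2us'/Q)\,du,\]
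with $\chi(s')\ll1$ independent of $s$. So the inner sum in \eqref{pair} equals $\int_{-3Y_1}^{3Y_1}f_{\zeta'}\widetilde f_\zeta\,du$, where
\begin{align*}
f_{\zeta'}(u)&=\rho^{-1}\sum_y\alpha_y\mathbf 1_{[0,\rho]}(u-y+Q\zeta'),\\
\widetilde f_\zeta(u)&=\sum_z\alpha'_z\,\chi(z+Q\zeta)\,e\big(2u(z+Q\zeta)/Q\big).
\end{align*}
The terms of $f_{\zeta'}$ have disjoint supports, so $\int|f_{\zeta'}|^2\lesssim Y_1^2/|Q|$. By \eqref{mvt}, $\int|\widetilde f_\zeta|^2\lesssim Y_1^2$. For each $u$, estimate the sum over $\zeta,\zeta'$ by the norm of $\mathbf M_Q$, and then apply Cauchy's inequality in $u$. This bounds \eqref{pair} by $\lesssim Y^{-1}\|\mathbf M_Q\|\,Y_1^2|Q|^{-1/2}$. Summing over the pairs of blocks proves \eqref{bil}.

Lemma \ref{gram} and \eqref{bil} now give
\begin{equation}\label{almost}
L\lesssim\sum_\gamma|Q|^{-1}\nu(Q)^{1/4}.
\end{equation}

\paragraph{The spacing of the numbers $Q$.}
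Let $1\le X\lesssim L$. Call $\gamma,\gamma'\in\Gamma'$ \emph{close} if their lower left entries differ by at most $P^{-7/5}$. We claim that among the elements of norm $O(X)$ there are $\lesssim X^{5/2}$ close pairs.

Write $\gamma=g_0^{-1}\mathbf mg_0$ with $\mathbf m=\left(\begin{smallmatrix}m_1&m_2\\m_3&m_4\end{smallmatrix}\right)\in\Gamma$. Since now $\|g_0\|\lesssim1$, we have $\|\mathbf m\|\lesssim X$. Also
\[Q=(H/T)\,p_{\mathbf m}(\beta),\qquad p_{\mathbf m}(\beta)=m_3+(m_4-m_1)\beta-m_2\beta^2.\]
So a close pair gives an integer polynomial $p_{\mathbf m'-\mathbf m}$, of degree at most $2$ and height $\lesssim L$, whose value at $\beta$ has modulus at most $P^{-4/3}$.

Any two such polynomials are proportional. Otherwise the cross product $(n_0,n_1,n_2)$ of their coefficient vectors is a nonzero integer vector of size $\lesssim L^2$, and its cross product with $(1,\beta,\beta^2)$ is $\lesssim LP^{-4/3}$. Then $n_0\beta-n_1$ and $n_0\beta^2-n_2$ are $\lesssim LP^{-4/3}$, so $n_0\ne0$. For the reduced form of $n_1/n_0$ we have $\lambda\lesssim L^2P$, $\Delta\lesssim LP^{-1/3}$ and $H\lambda\Delta\ge T$. Lemma \ref{trivial} gives $E_H(t)\lesssim L^{3/2}P^{-1/6}$ on all of $[T,2T]$, contrary to our assumption.

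Hence there is a fixed integer matrix $\mathbf n_0\ne0$ with upper left entry $0$ such that every close pair has $\mathbf m'=\mathbf m+iI+j\mathbf n_0$, with integers $i,j\lesssim X$. For given $\mathbf m$, the equation $\det\mathbf m'=1$ defines a conic through the origin of the $(i,j)$-plane. By the Bombieri--Pila theorem it has $\lesssim X^{1/2}$ relevant points unless it is a union of lines. A line that is not rational has at most one integer point.

There remains the case of rational lines, which have $\lesssim X$ points. Then some nonzero rational combination $\mathbf n$ of $I$ and $\mathbf n_0$ satisfies $\det\mathbf n=\operatorname{tr}(\mathbf m^{-1}\mathbf n)=0$. The first equation leaves at most two choices of $\mathbf n$ up to scaling. The second says that $\mathbf m$ maps a primitive vector of the kernel of $\mathbf n$ to a primitive vector of its image. This confines $\mathbf m$ to at most four arithmetic progressions of matrices, and so to $\lesssim X$ values. The number of close pairs is therefore $\lesssim X^2\cdot X^{1/2}+X\cdot X$, as claimed.

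\paragraph{Conclusion.}
For $P^{-7/5}\le|Q|\le X^{-1/4}$, the double large sieve \eqref{dls} gives
\[\nu(Q)\lesssim Y^{-2}\|\mathbf M_Q\|^2\lesssim|Q|+\frac1{|Q|Y^2}\ll X^{-1/4}.\]
Consider the $\gamma$ in \eqref{almost} with $X\le|Q|<2X$. Sort them according to $Q$ into $O(X^{5/4})$ intervals of length $X^{-1/4}$. Suppose that the $j$th interval holds $N_j$ of them, forming $C_j$ close pairs. The function $\nu$ is the Fourier transform of a positive measure of mass $\lesssim1$. So within this interval Cauchy's inequality gives
\[\Big(\sum_\gamma\nu(Q)\Big)^2\lesssim\sum_{\gamma,\gamma'}\nu(Q-Q')\lesssim X^{-1/4}N_j^2+C_j.\]
Taking square roots and summing over $j$,
\[\sum_{X\le|Q|<2X}\nu(Q)\lesssim X^{-1/8}X^2+(X^{5/4}X^{5/2})^{1/2}\ll X^{15/8}.\]
By H\"older's inequality these $\gamma$ contribute $\lesssim X^{31/32}$ to \eqref{almost}. Hence $L\lesssim L^{31/32}$. As $L=P^{1/100}$, this is false for small $\delta$ and large $H$. Theorem \ref{large} is proved.

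\section{Proofs of Theorems \ref{limit} and \ref{moments}}

We first justify the definition of $\mathcal Z_\beta$. Its $H$th term is a sum over $m\le4H^2$ of independent centred variables of size $O(H^{\varepsilon-1/2}m^{-1/2})$. By Hoeffding's inequality, at a given $u$ its modulus exceeds $H^{-1/3}$ with probability $\ll\exp(-H^{1/4})$. The term is always $O(H^{1/2})$, and its derivative is $O(H^{3/2})$. Using a grid of spacing $H^{-2}$, we see that the series converges almost surely uniformly on compact sets. It also converges in $L^4$ at each point, uniformly in $\beta$.

Let $T=\sqrt M/k$. Form $Z_H$ with the twist $-\overline h/k$, and put $Z^{(N)}=\sum_{H\le N}Z_H$. By Lemmas \ref{series} and \ref{resonant}, on $[T,2T]$ we have
\begin{equation}\label{tail}
|\mathcal A(t)-Z^{(N)}(t)|\le\sum_{H>N\ \mathrm{nonresonant}}|Z_H(t)|+O(T^{-1/3}).
\end{equation}
Moreover $|Z_H(t)|\le\max_\pm|E_H(\pm t)|$. Theorem \ref{large} also applies to $E_H(-t)$, by passing to the cusp form with coefficients $\overline{a(n)}$ and the opposite twist.

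Partition $[T,2T]$ into unit intervals. By Theorem \ref{large}, a nonresonant $|Z_H|$ exceeds $H^{-c_0}$ somewhere on only $O(TH^{-c_0})$ of them. So outside $O(TN^{-c_0})$ unit intervals,
\[\mathcal A(t)-Z^{(N)}(t)\ll N^{-c_0}+T^{-1/3}.\]
The variable $t=\sqrt x/k$ has density $2t/T^2$ on $[T,\sqrt2\,T]$. Thus this bound holds throughout $[t,t+\ell]$ with probability $1-O_\ell(N^{-c_0})$.

The square roots of the squarefree integers are linearly independent over $\mathbb Q$. By the Kronecker--Weyl theorem, any finite set of the variables $2t\sqrt m$ therefore becomes independent and uniform modulo $1$. So for fixed $N$, the function $Z^{(N)}(t+\cdot)$ converges in law to the corresponding partial sum of $\mathcal Z_\beta$. Let $T\to\infty$ and then $N\to\infty$. Since the function in Theorem \ref{limit} is $(1+u/t)^{1/2}\mathcal A(t+u)$, that theorem follows.

For the moments, let $H$ be nonresonant. If $T>H^{1+c_0}$, then \eqref{mvt} and the Robert--Sargos theorem give
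\[\frac1T\int_T^{2T}|E_H(\pm t)|^4\,dt\ll H^\varepsilon(H/T+H^{-2})\ll H^{-c_0/2}.\]
If $T\le H^{1+c_0}$, the mean square is $\ll1/\min(H,T)$ by \eqref{mvt}, and the pointwise bound of Theorem \ref{large} gives the same estimate. By \eqref{tail}, the normalized $L^4$ norm of $\mathcal A-Z^{(N)}$ on $[T,2T]$ is $\ll N^{-c_0/8}+T^{-1/3}$. For fixed $N$, the Kronecker--Weyl theorem evaluates the $p$th moment of $Z^{(N)}$ against the weight $x^{p/4}\,dx$, uniformly in the twist. Letting $T\to\infty$ and then $N\to\infty$ proves Theorem \ref{moments}.

\section{Proofs of Theorems \ref{main} and \ref{sharp}}

\begin{lemma}\label{support}
For every $\beta$, the support of the law of $\mathcal Z_\beta(0)$ contains a line through the origin. If the $a(n)$ are real and $2\beta\notin\mathbb Z$, the support is $\mathbb C$.
\end{lemma}

\begin{proof}
Grouping the terms by $m$, we have $\mathcal Z_\beta(0)=\sum_mX_m(\vartheta_m)$ in $L^2$. Each $X_m$ is continuous, has mean zero, and is $O(m^{\varepsilon-3/4})$. Let $C_m$ be its image. For $n=mr^2$ put
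\[b_n=\frac{a(n)e(\beta n)}{4\pi\sqrt2\,r^2n^{3/4}}.\]
Averaging $X_m$ against $1\pm\cos(2\pi r\vartheta-\pi/4)$ shows that $\pm2r^2b_n$ lies in the convex hull of $C_m$. Since $\sum_r1/(2r^2)<1$, so does $\sum_r\epsilon_rb_{mr^2}$ for any $\epsilon_r\in[-1,1]$.

Let $K_N$ be the convex set of finite sums $\sum\epsilon_nb_n$ with $\epsilon_n\in[-1,1]$ and $m>N$. Every point of $\sum_{m\le N}C_m+K_N$ is within $O(N^{-1/5})$ of the support. Indeed, a point of $K_N$ is the mean of a finite sum of independent random points $z_m\in C_m$ with $m>N$, and this sum has variance $O(N^{-2/5})$. Some choice of the $z_m$ therefore has the desired sum up to $O(N^{-1/5})$. With positive probability, the finitely many variables $X_m$ concerned are near the chosen points, and the sum of the others is $O(N^{-1/5})$.

If $\sum_n|\Re(\overline\omega b_n)|=\infty$ for every unimodular $\omega$, then $K_N$ lies in no half-plane. So $K_N=\mathbb C$, and the support is $\mathbb C$. Suppose instead that this series converges for some $\omega$. Splitting at $r=x^{1/12}$ shows that, for any sequence $d_n\ll n^\varepsilon$,
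\begin{equation}\label{crit}
\sum_n\frac{|d_n|}{r^2n^{3/4}}<\infty\quad\Longrightarrow\quad\sum_{n\le x}|d_n|^2\ll x^{11/12+\varepsilon}.
\end{equation}
By Rankin's theorem, therefore, $\sum|b_n|=\infty$. So $K_N$ projects onto the whole line $i\omega\mathbb R$, and it lies within $o(1)$ of this line as $N\to\infty$. Each $C_m$ meets the line, since $\Re(\overline\omega X_m)$ is continuous and has mean zero. Hence the support contains the line.

Finally, let the $a(n)$ be real and $2\beta\notin\mathbb Z$. It suffices to show that $d_n=a(n)\Re(\overline\omega e(\beta n))$ violates the conclusion of \eqref{crit} for every $\omega$. If $\beta$ is irrational, let $x$ be a large denominator of a convergent of $2\beta$. Then $|\Re(\overline\omega e(\beta n))|\ge x^{-1/30}$ for all but $O(x^{29/30})$ integers $n\le x$, so $\sum_{n\le x}d_n^2\gg x^{14/15}$. If $\beta$ is rational, the $d_n$ are the normalized coefficients of
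\[\tfrac12\big(\overline\omega F(z+\beta)+\omega F(z-\beta)\big),\]
which is a cusp form on a congruence subgroup. Rankin's theorem applies unless this form vanishes, in which case $|F(2\beta+iy)|=|F(iy)|$. This is impossible: for a reduced fraction $b/q$, modularity gives $\log|F(b/q+iy)|\sim-C_F/(q^2y)$ as $y\to0$, with $C_F>0$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
Suppose that one of the two assertions fails for $c=1/j$, for arbitrarily large $j$. Along a subsequence of the counterexamples, $M^{1/2}/k\to\infty$, $-\overline h/k\to\beta$, and the arcs converge. An open sector of angle greater than $\pi$ contains a half-line of every line through the origin. In the case of the second assertion we have $\|2\beta\|\ge\varepsilon$. So in either case Lemma \ref{support} provides an open disc $\mathcal D$, centred in the support, whose closure lies in the interior of the limiting sector and in $\{|z|>V\}$.

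Since $\mathcal Z_\beta$ is continuous, there is $\ell>0$ such that $\mathcal Z_\beta([0,\ell])\subset\mathcal D$ with some probability $p_0>0$. The paths whose range has closure in $\mathcal D$ form an open subset of $D[0,\ell]$. By Theorem \ref{limit}, for large $j$ there is thus a set of $x\in[M,2M]$ of measure at least $p_0M/2$ such that both required conditions hold on $[x,x+2\ell kM^{1/2}]$. Starting from such points, we can choose $\gg p_0jM^{1/2}/k$ disjoint subintervals of $[M,2M]$ of length $kM^{1/2}/j$. For large $j$ this is a contradiction.

\paragraph{Proof of Theorem \ref{sharp}.}
Suppose that the assertion fails for arbitrarily large $\ell$, and pass to a subsequence of counterexamples with $-\overline h/k\to\beta$. The paths with $\inf|f|\ge V/2$ form a closed set. So Theorem \ref{limit} gives
\[\mathbb P\Big(\inf_{0\le u\le\ell_0}|\mathcal Z_\beta(u)|\ge V/2\Big)\ge\varepsilon\]
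for every $\ell_0$, and hence for $\ell_0=\infty$. On the other hand, translation in $u$ corresponds to the flow $\vartheta_m\mapsto\vartheta_m+2u\sqrt m$, which is ergodic. By Lemma \ref{support}, $\mathbb P(|\mathcal Z_\beta(0)|<V/2)>0$. So almost every path enters the disc $|z|<V/2$, and this contradiction completes the proof.

\end{document}
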